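\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\q}{\mathsf{q}}

\title{Segmented strings and hyperelliptic theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve for the motion of every closed segmented string in $AdS_3$, with any number $N$ of kinks and any coupling $|\kappa|<1$ to the three-form flux. No symmetry or genericity is assumed. The kink collisions are given by theta functions of a real hyperelliptic curve of genus at most $N-3$, and we determine exactly which curves and phases occur. All motions are quasi-periodic. Except for the Nambu-Goto string with four kinks, almost all of them fill a torus of dimension $N-3$. The known elliptic solutions have genus one, and their McMillan invariant is proportional to the square of the energy. We also show that quasi-periodicity can fail in $AdS_4$.
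\end{abstract}

\tableofcontents

\section{Introduction}

A segmented string \cite{VeghBroken,CGST} is a classical string whose only excitations are finitely many kinks traveling at the speed of light. Its history is fixed by the events at which left-moving and right-moving kinks collide, and in anti-de Sitter space these events obey a rational recursion \cite{Gubser}. Gubser, Parikh, and Witaszczyk \cite{GPW} derived the recursion for a D1-f1 bound state in $AdS_3$, which couples to the three-form flux with some strength $\kappa$. They solved it for regular polygons, where dihedral symmetry reduces it to the McMillan map. This explained the quasi-periodic collision times seen for such polygons in \cite{CGST}.

General motions are known to be integrable. Vegh mapped them to a discrete Toda-type lattice \cite{VeghAngle,VeghB}, computed their spectral curve \cite{VeghCurve}, and embedded them in a cluster integrable system with closure constraints \cite{VeghTiling}. For a generic complex spectral curve, the variables of a cluster integrable system can be written in terms of theta functions \cite{Fock}. To our knowledge, however, it has not been determined which curves and which points of their Jacobians describe real, causal, closed strings, and the general motion in spacetime has not been found in closed form. Integrability also leaves quasi-periodicity open, since a real integrable system can have separatrices and unbounded orbits.

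Our first aim is to solve the problem completely for $|\kappa|<1$. Suppose there are $N_L$ kinks of one chirality and $N_R$ of the other, and let $N=N_L+N_R$. We show that closed strings up to isometry correspond one-to-one to pairs $(\Delta,Z)$. Here $\Delta$ belongs to an explicit $(N-3)$-parameter family of Laurent polynomials, and $Z$ is an arbitrary point of a real torus of dimension $g\le N-3$. The collision points are given in \eqref{Solution} and the collision times in \eqref{Times}. The main input is a positivity property of the monodromy, which holds because every kink moves forward in time. It forces all branch points to be real, and it lets us treat singular spectral curves together with smooth ones. This matters because the regular polygons are themselves highly singular cases.

Our second aim is to show that the solution is sharp. Unless $N=4$ and $\kappa=0$, almost every $\Delta$ gives $N-3$ independent frequencies, while a dense set of $\Delta$ gives motions that are periodic up to an isometry. Quasi-periodicity can fail at $|\kappa|=1$, and it can fail for the Nambu-Goto string in $AdS_4$.

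Section~\ref{Lax} puts the evolution law in Lax form. Section~\ref{Curve} establishes positivity and the correspondence between strings and spectral data. Section~\ref{Theta} derives the explicit solution and counts its frequencies. Section~\ref{Examples} treats regular polygons in $AdS_3$ and $AdS_4$, and section~\ref{Discussion} lists some open questions.

Our tools come from finite-gap integration \cite{Krichever,Fay}, which has been applied to smooth strings \cite{KZ,DV} and to discrete surfaces and maps \cite{BP,HMNP}. The positivity argument is modeled on the theory of canonical systems \cite{deBranges}. Laurent polynomial discriminants with real bands also occur for the periodic matrices of the strong moment problem \cite{MY,EPY}.

\section{Group variables and the Lax pair}
\label{Lax}

Let $a$ and $b$ be complex coordinates on the timelike and spacelike planes of $\mathbb{R}^{2,2}$. The $AdS_3$ hyperboloid is the group $SU(1,1)$ of matrices
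\begin{equation}
X=\begin{pmatrix} a& b\\ \bar b&\bar a\end{pmatrix},\qquad |a|^2-|b|^2=1 ,
\end{equation}
and global time is $\tau=\arg a$. By an isometry we mean a map $X\to hXh'$ with $h,h'\in SU(1,1)$. A future-directed null segment runs from $X$ to $X'=X(1+\n)$, where
\begin{equation}\label{Null}
\n=\begin{pmatrix} i|\xi|&\xi\\ \bar\xi&-i|\xi|\end{pmatrix}\ne0,\qquad \n^2=0,\qquad H\equiv-i\n\sigma_3\ge0 .
\end{equation}
The product of two such matrices vanishes exactly when they are parallel. Since $\Im(\bar aa')\ge|\xi||a|(|a|-|b|)>0$, global time advances along the segment by an amount in $(0,\pi)$.

Label the collisions $X_{jk}$, and write the null edges as
\begin{equation}
X_{j+1,k}=X_{jk}(1+\ell_{jk}),\qquad X_{j,k+1}=X_{jk}(1+r_{jk}).
\end{equation}
The string is closed if $X_{j-N_L,k+N_R}=X_{jk}$ in the global cover. Until section~\ref{Closure} we will impose this only on the hyperboloid. With $\Delta_L=X_{10}-X_{00}$ and $\Delta_R=X_{01}-X_{00}$, the evolution law of \cite{GPW} is
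\begin{equation}\label{Law}
X_{11}=\frac{\left[1+\frac12(1+\kappa^2)\Delta_L\cdot\Delta_R\right]X_{00}+\Delta_L+\Delta_R+\kappa\,\epsilon(X_{00},\Delta_L,\Delta_R)}{1-\frac12(1-\kappa^2)\Delta_L\cdot\Delta_R},
\end{equation}
where $\epsilon$ is the triple product on $\mathbb{R}^{2,2}$. The worldsheet inside each diamond is also given in \cite{GPW}, so it suffices to find the $X_{jk}$.

Abbreviate $\ell=\ell_{00}$ and $r=r_{00}$, and define
\begin{equation}
p=\frac{1+\kappa}2>0,\qquad q=\frac{1-\kappa}2>0,\qquad s=-\tr\ell r\ge0 .
\end{equation}
Then $\Delta_L\cdot\Delta_R=-s/2$, and in the orientation of \cite{GPW} the triple product is $\frac12X_{00}[r,\ell]$. Because $\ell r+r\ell=-s$, the law becomes
\begin{equation}
X_{00}^{-1}X_{11}=\frac{1+\ell+r+p^2r\ell+q^2\ell r}{1+pqs}.
\end{equation}
Using $\ell r\ell=-s\ell$ and $r\ell r=-sr$, one finds that the new edges are
\begin{equation}
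r'\equiv r_{10}=\frac{(1-p\ell)\,r\,(1+p\ell)}{1+pqs},\qquad
\ell'\equiv\ell_{01}=\frac{(1-qr)\,\ell\,(1+qr)}{1+pqs},
\end{equation}
and that they satisfy
\begin{equation}\label{EdgeIdentity}
\frac{r'-r}{p}=\frac{\ell-\ell'}{q}=r\ell'-\ell r'=\frac{[r,\ell]+ps\ell-qsr}{1+pqs}.
\end{equation}
Now introduce a spectral parameter $z$ and set
\begin{equation}
L_{jk}=1+\lambda\ell_{jk},\qquad R_{jk}=1+\rho r_{jk},\qquad \lambda=p(1+z^{-1}),\qquad \rho=q(1+z).
\end{equation}
Since $\lambda\rho=p\rho+q\lambda$, \eqref{EdgeIdentity} gives
\begin{equation}\label{Flat}
L_{jk}R_{j+1,k}=R_{jk}L_{j,k+1}.
\end{equation}
This is the usual flat connection of the sigma model with flux \cite{CZ}, integrated along null edges. Closely related Lax matrices appear in \cite{VeghCurve,VeghTiling}.

Conversely, \eqref{Flat} implies \eqref{Law}. Two solutions for the new edges would satisfy $L''^{-1}L'=R''^{-1}R'$. One side is polynomial in $1/z$ and the other in $z$, so both are constant, and both equal $1$ at $z=-1$. Transposing \eqref{Flat} shows that the step can also be run backward.

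We must say what it means to have $N$ kinks. Apply \eqref{Flat} to two adjacent diamonds and compare the terms of order $z^2$. The result is
\begin{equation}
(1+p\ell_{jk})\,r_{j+1,k}r_{j+1,k+1}=r_{jk}r_{j,k+1}\,(1+p\ell_{j,k+2}).
\end{equation}
So if $r_{jk}$ and $r_{j,k+1}$ are parallel for one $j$, they are parallel for all $j$. The lattice line between them then carries no kink, and we can delete it because $R_{jk}R_{j,k+1}=1+\rho(r_{jk}+r_{j,k+1})$. The same holds for the $\ell_{jk}$.

If no line in one of the two families carries a kink, then $X_{00}$ and $X_{0,N_R}=X_{N_L,0}$ lie on a single null geodesic. Null geodesics of global $AdS_3$ are achronal, so the whole string is then a point moving along that geodesic. We set this trivial motion aside. Without further loss of generality,
\begin{equation}\label{Kinks}
r_{jk}r_{j,k+1}\ne0,\qquad \ell_{jk}\ell_{j+1,k}\ne0\qquad\text{for all }j,k .
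\end{equation}

\section{The spectral curve}
\label{Curve}

\subsection{The monodromy}

By \eqref{Flat} there is a frame $\Psi_{jk}(z)$ with $\Psi_{00}=1$, $\Psi_{j+1,k}=\Psi_{jk}L_{jk}$, and $\Psi_{j,k+1}=\Psi_{jk}R_{jk}$. We have $\lambda=\rho=0$ at $z_0=-1$ and $\lambda=\rho=1$ at $z_1=p/q$, so
\begin{equation}\label{Frame}
\Psi_{jk}(z_0)=1,\qquad X_{jk}=X_{00}\Psi_{jk}(z_1).
\end{equation}
The monodromy and its discriminant are
\begin{equation}
M=\Psi_{-N_L,N_R},\qquad M_{jk}=\Psi_{jk}^{-1}\Psi_{j-N_L,k+N_R}=\Psi_{jk}^{-1}M\Psi_{jk},\qquad \Delta(z)=\tfrac12\tr M(z).
\end{equation}
Closure gives $M(z_0)=M(z_1)=1$.

We can write $M_{jk}$ as $R_{jk}\cdots R_{j,k+N_R-1}$ times factors $L^{-1}$, which are invertible at $z=\infty$. Hence
\begin{equation}\label{Leading}
M_{jk}=z^{N_R}\left(C_{jk}+O(1/z)\right).
\end{equation}
By \eqref{Kinks}, $C_{jk}$ has rank one and the same left kernel as $r_{jk}$. Going twice around the string shows in the same way that $C_{jk}^2\ne0$, so $\tr C_{jk}\ne0$. The corresponding statements hold at $z=0$ for $M_{jk}^{-1}$ and $\ell_{jk}$.

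\subsection{Positivity}

For row vectors $v$ define $\langle v,v\rangle=v\sigma_3v^\dagger$. From \eqref{Null},
\begin{equation}\label{OneStep}
\langle v(1+t\n),v(1+t\n)\rangle=\langle v,v\rangle-2\,(\Im t)\,vHv^\dagger .
\end{equation}
The monodromy is a product of $N$ factors $1+t_m\n_m$, with $t_m$ equal to $\rho$ or $-\lambda$. In both cases $\Im t_m=c_m\Im z$ with a positive coefficient, $c_m=q$ or $c_m=p/|z|^2$. Let $v_m$ be $v$ times the first $m-1$ factors. Summing \eqref{OneStep} gives
\begin{equation}\label{Positivity}
\langle v,v\rangle-\langle vM,vM\rangle=2\,(\Im z)\,W(v),\qquad W(v)=\sum_mc_m\,v_mH_mv_m^\dagger .
\end{equation}
If $W(v)=0$, then $v_m=v$ and $v\n_m=0$ for all $m$. For $v\ne0$ this would make all the edges parallel, contrary to \eqref{Kinks}. So $W$ is positive definite.

For real $z$ we have $dt_m/dz=c_m$, and therefore $-ivM'M^{-1}\sigma_3v^\dagger=W(v)$. Thus $M'M^{-1}$ is a future-directed timelike element of $su(1,1)$. This applies in particular to the Noether charges of the two $SU(1,1)$ symmetries, which are sums over the edges of a loop around the string. We can therefore use an isometry to reach a rest frame, in which
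\begin{equation}\label{Charges}
\begin{aligned}
M'(z_0)&=p\sum\ell+q\sum r=i\sigma_3\,\frac{E+J}{2T},\\
z_1X_{00}M'(z_1)X_{00}^{-1}&=q\sum X\ell X^{-1}+p\sum XrX^{-1}=i\sigma_3\,\frac{E-J}{2T}.
\end{aligned}
\end{equation}
Here $T$ is the tension, $E$ the energy, and $J$ the spin. Expanding $\det M=1$ to second order gives
\begin{equation}\label{EJ}
z_0^2\Delta''(z_0)=-\Big(\frac{E+J}{2T}\Big)^2,\qquad z_1^2\Delta''(z_1)=-\Big(\frac{E-J}{2T}\Big)^2 .
\end{equation}

By \eqref{Positivity}, $M(z)$ has no eigenvalue of modulus one when $z$ is not real. Collecting our results, the discriminant has the following properties.
\begin{itemize}
\item[(a)] It is a real Laurent polynomial with poles of order exactly $N_L$ at $0$ and $N_R$ at $\infty$.
\item[(b)] It takes values in $[-1,1]$ only for real $z$.
\item[(c)] It satisfies $\Delta=1$ and $\Delta'=0$ at $z_0$ and $z_1$.
\end{itemize}
Consider any $\Delta$ with these properties. By (b) and the local form of a holomorphic map, $\Delta'\ne0$ wherever $-1<\Delta<1$. For the same reason, every multiple zero of $\Delta^2-1$ is double and has $|\Delta|<1$ on both sides. Hence
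\begin{equation}\label{CurveEq}
\Delta^2-1=z^{-2N_L}S(z)^2y^2,\qquad y^2=\prod_{m=1}^{2g+2}(z-e_m),\qquad e_1<\dots<e_{2g+2},
\end{equation}
where $S$ is a real polynomial with $N-g-1$ simple real roots.

The set $\Sigma=\Delta^{-1}([-1,1])$ is the union of the bands $\Sigma_m=[e_{2m+1},e_{2m+2}]$, $m=0,\dots,g$. They are separated by $g+1$ gaps, one of which passes through $\infty$. The points $z_0<0$ and $z_1>0$ are roots of $S$ and lie inside bands, while $0$ lies in a gap. Therefore
\begin{equation}
1\le g\le N-3 .
\end{equation}

Positivity also controls the double points. For real $z$, the matrix $M-\Delta$ lies in $su(1,1)$, has determinant $1-\Delta^2$, and satisfies $2\Delta'=\tr[M'M^{-1}(M-\Delta)]$. At a root of $S$ it therefore has zero norm and is orthogonal to a timelike vector, so it vanishes. It follows that
\begin{equation}\label{Amatrix}
M=\Delta+z^{-N_L}S(z)A(z),\qquad A^2=y^2,
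\end{equation}
with $A$ a traceless polynomial matrix of degree $g+1$. Every string is thus described by a smooth curve, however singular $\det(M-w)=0$ may be.

\subsection{Divisors on the ovals}

In this subsection we use only (a)--(c). Let $\Gamma$ be the compact curve with points $P=(z,y)$, and write $P^*=(z,-y)$ and $\bar P=(\bar z,\bar y)$. The function $w=\Delta+z^{-N_L}Sy$ satisfies $w+1/w=2\Delta$. Away from $\Sigma$ we have $|w|<1$ on one sheet, which we call the first, and $|w|>1$ on the other. Let $0_-,\infty_-$ be the points over $0,\infty$ on the first sheet, and let $0_+,\infty_+$ be those on the second. Then
\begin{equation}\label{wDivisor}
(w)=N_L(0_--0_+)+N_R(\infty_--\infty_+).
\end{equation}

The points with $\bar P=P$ form $g+1$ ovals, one over each closed gap. They cut $\Gamma$ into two halves. Let $\Gamma_0$ be the half containing the upper half plane of the first sheet. The other half, $\bar\Gamma_0=\Gamma_0^*$, contains the upper half plane of the second sheet. Let $P_0,P_1\in\Gamma_0$ be the points over $z_0,z_1$. Over the bands, $\bar P=P^*$.

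We call a divisor $\D$ \emph{balanced} if it is supported on the ovals, has total degree $g+1$, and has odd degree on each oval. It need not be effective. Let $\mathcal{L}(\D)$ be the space of meromorphic functions $h$ with $(h)+\D\ge0$.

A real function, meaning one with $h(\bar P)=\overline{h(P)}$, changes sign an even number of times around each oval. So if $h\in\mathcal{L}(\D)$ is real and nonzero, the effective divisor $(h)+\D$ has odd degree on each oval. It then consists of exactly one point on each oval. Since $\mathcal{L}(\D-P_0-\bar P_0)$ is spanned by real functions, it vanishes. All fibers of $z$ are linearly equivalent, so
\begin{equation}\label{NonSpecial}
\mathcal{L}(\D-P-P^*)=0\qquad\text{for all }P .
\end{equation}
By Riemann-Roch, $\mathcal{L}(\D)$ is then two-dimensional, and evaluation on any fiber is an isomorphism. Evaluation is understood after removing the pole or zero prescribed by $\D$, and at a branch point it includes the first derivative.

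There is therefore a unique row vector $\psi=(\psi^1,\psi^2)$ with entries in $\mathcal{L}(\D)$ and
\begin{equation}
\psi(P_0)=(1,0),\qquad\psi(\bar P_0)=(0,1).
\end{equation}
We call it the normalized vector of $\D$. Uniqueness gives $\psi^2(P)=\overline{\psi^1(\bar P)}$. For every $c\ne0$ the function $c\psi^1+\bar c\psi^2$ is real, so it has no zeros off the ovals. Hence $|\psi^1|\ne|\psi^2|$ there, and
\begin{equation}\label{Sign}
\langle\psi,\psi\rangle>0\ \text{ on }\Gamma_0,\qquad\langle\psi,\psi\rangle<0\ \text{ on }\bar\Gamma_0 .
\end{equation}
On an oval the two components vanish to the same order, and evaluation is onto. So $(\psi^1)+\D$ has no points in the closure of $\Gamma_0$.

Finally, $0_\pm$ lie on a common oval, as do $\infty_\pm$. If $\D$ is balanced, so are all the divisors
\begin{equation}\label{Djk}
\D_{jk}=\D+j(0_--0_+)+k(\infty_+-\infty_-).
\end{equation}

\subsection{From strings to divisors and back}
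\label{Correspondence}

Take a string in its rest frame. The left eigenvector defined by $vA=yv$ satisfies $vM=wv$, and $f=v^2/v^1$ is a meromorphic function on $\Gamma$. For non-real $z$, \eqref{Positivity} reads
\begin{equation}
(1-|w|^2)\langle v,v\rangle=2\,(\Im z)\,W(v).
\end{equation}
Inside a band, $A$ is a timelike element of $su(1,1)$, so its eigenvectors are not null. Consequently $|f|<1$ on $\Gamma_0$ and $|f|>1$ on $\bar\Gamma_0$. It follows that $f$ has no critical points on the ovals and maps each of them onto the unit circle.

In particular $f=-1$ somewhere on each oval. On the other hand, $f(P)=-1$ requires
\begin{equation}\label{DivisorEq}
(1,-1)\,A(z)\,(1,1)^{\mathsf T}=0 .
\end{equation}
This equation is not an identity, since $y$ is not a polynomial. It has at most $g+1$ solutions on the Riemann sphere, and each fixes the eigenvalue $y$. So $\D=f^{-1}(-1)$ consists of one point on each oval and is balanced. An isometry changes $f$ by a M\"obius transformation, so the linear equivalence class of $\D$ is an invariant of the string.

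By \eqref{Charges} and \eqref{Amatrix}, $A(z_0)$ and $X_{00}A(z_1)X_{00}^{-1}$ are diagonal. Since $|f|<1$ on $\Gamma_0$, we find $f(P_0)=0$, $f(\bar P_0)=\infty$, and $f(P_1)=b_{00}/a_{00}$. Thus the normalized vector of $\D$ is $\psi=(1,f)/(1+f)$.

We claim that $\psi_{jk}\equiv\psi\Psi_{jk}$ is the normalized vector of $\D_{jk}$. Because of \eqref{Frame}, only its orders at $0_\pm$ and $\infty_\pm$ need checking. We have $\psi_{jk}M_{jk}=w\psi_{jk}$. By \eqref{Leading}, the limiting directions of $\psi_{jk}$ at $\infty_+$ and $\infty_-$ are eigenvectors of $C_{jk}$ with the distinct eigenvalues $\tr C_{jk}$ and $0$. The first direction is not annihilated by $r_{jk}$, so $R_{jk}$ raises the pole order at $\infty_+$ by one. The two directions are independent at every site and $\det R_{jk}=1$, so the pole order at $\infty_-$ drops by one. At $z=0$, $R_{jk}$ is invertible and changes nothing. The same argument with $M_{jk}^{-1}$ shows that $L_{jk}$ raises the pole order at $0_-$ and lowers it at $0_+$. This proves the claim, and \eqref{Frame} gives
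\begin{equation}\label{Position}
(a_{jk},b_{jk})=\text{const}\times\psi_{jk}(P_1).
\end{equation}

For the converse, take any $\Delta$ satisfying (a)--(c) and any balanced $\D$. Let $\psi_{jk}$ be the normalized vector of $\D_{jk}$, and let $\hat\psi_{jk}$ be the matrix with rows $\psi_{jk}(P)$ and $\psi_{jk}(P^*)$. Define
\begin{equation}
L_{jk}=\hat\psi_{jk}^{-1}\hat\psi_{j+1,k},\qquad R_{jk}=\hat\psi_{jk}^{-1}\hat\psi_{j,k+1}.
\end{equation}
These are rational functions of $z$, and they satisfy \eqref{Flat}.

Evaluation on fibers is an isomorphism, so $R_{jk}$ is finite and invertible for finite $z$. Near $\infty$ it equals $\diag(z,1/z)$ up to invertible factors on both sides. Also $R_{jk}(z_0)=1$. Hence $R_{jk}=1+\rho r_{jk}$ with $r_{jk}$ nonzero and nilpotent. The reality of $\psi_{jk}$ puts $r_{jk}$ in $su(1,1)$. Likewise $L_{jk}=1+\lambda\ell_{jk}$.

To see that the edges point to the future, let $P\to\infty_+$ with $z$ on the positive imaginary axis. Then $P\in\bar\Gamma_0$ and $\Im\rho\to+\infty$. Apply \eqref{OneStep} to $\psi_{j,k+1}=\psi_{jk}R_{jk}$. The last term dominates, because the pole order increases. By \eqref{Sign} the result is negative, so $H\ge0$. For $\ell_{jk}$, let $P\to0_-$ along the same axis. Now $P\in\Gamma_0$ and $\Im\lambda\to-\infty$, and again $H\ge0$.

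Next, \eqref{wDivisor} and $w(P_0)=w(\bar P_0)=1$ imply $\psi_{j-N_L,k+N_R}=w\psi_{jk}$. So the edges are periodic, the discriminant is $\Delta$, and $M(z_1)=1$. Property (a) implies \eqref{Kinks}, since a vanishing product would lower the pole order of $\tr M^2$. Thus $X_{jk}=X_{00}\Psi_{jk}(z_1)$ is a string which closes on the hyperboloid. Its function $f$ is $\psi_{00}^2/\psi_{00}^1$, whose fibers lie in the class of $\D$.

Replacing $\D$ by an equivalent balanced divisor only conjugates the edges by a diagonal element of $SU(1,1)$. We conclude that strings closed on the hyperboloid, taken up to isometry, correspond one-to-one to pairs consisting of a discriminant satisfying (a)--(c) and a class of balanced divisors.

\section{Theta functions}
\label{Theta}

\subsection{The real torus and harmonic measure}

We use the standard properties of theta functions and the prime form \cite{Fay}. For $m=1,\dots,g$, let $\mathfrak{b}_m$ be a clockwise loop around $\Sigma_0\cup\dots\cup\Sigma_{m-1}$ on the first sheet. Let $\mathfrak{a}_m$ be the oval between $\Sigma_{m-1}$ and $\Sigma_m$, oriented to give a canonical basis. The vector $du$ of $\mathfrak{a}$-normalized holomorphic differentials is real along the gaps and imaginary along the bands. The period matrix is therefore $iY$ with $Y$ real and positive definite, and
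\begin{equation}
\theta(Z)=\sum_{\mathbf{m}\in\mathbb{Z}^g}\exp(-\pi\,\mathbf{m}\cdot Y\mathbf{m}+2\pi i\,\mathbf{m}\cdot Z).
\end{equation}
This function is even and satisfies $\theta(\bar Z)=\overline{\theta(Z)}$. By Poisson summation it is positive on $\mathbb{R}^g$.

Riemann's theorem identifies divisor classes $\mathcal{F}$ of degree $g-1$ with points $Z(\mathcal{F})$ of the Jacobian. We choose the sign so that $Z(\mathcal{F}+Q-P)=Z(\mathcal{F})+\int_Q^Pdu$. Then $\theta(Z(\mathcal{F}))=0$ exactly when $\mathcal{F}$ is effective. Otherwise the zeros of $\theta(Z(\mathcal{F})+\int_Q^Pdu)$, as a function of $P$, form the unique effective divisor in the class $\mathcal{F}+Q$. We also have $Z(\bar{\mathcal{F}})=\overline{Z(\mathcal{F})}$, because the two sides could differ only by a translation preserving the theta divisor, and there is no such nonzero translation.

To a balanced divisor we assign
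\begin{equation}\label{Zdef}
Z=Z(\D-P_0-\bar P_0).
\end{equation}
This point is fixed by conjugation, so it lies in $\mathbb{R}^g+\frac i2Y\mathbf{e}$ for some $\mathbf{e}\in\{0,1\}^g$. By \eqref{NonSpecial}, $\theta(Z)\ne0$.

Adding a divisor of degree zero on each oval keeps $\D$ balanced and shifts $Z$ by a real vector. These shifts form a subgroup of $\mathbb{R}^g/\mathbb{Z}^g$. The subgroup has nonempty interior, because moving one point on each of $g$ ovals gives a nonzero Vandermonde Jacobian. So it is the whole torus, and $\theta$ has no zeros on $\mathbb{R}^g+\frac i2Y\mathbf{e}$. For $\mathbf{e}\ne0$ that set contains an odd half-period, where $\theta$ vanishes. Hence $\mathbf{e}=0$, and \emph{the balanced classes are exactly the points $Z\in\mathbb{R}^g/\mathbb{Z}^g$.}

Let $\mu_\infty$ and $\mu_0$ be the harmonic measures on $\Sigma$ as seen from $\infty$ and from $0$. These are the probability measures for which the Green's functions
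\begin{equation}\label{Green}
G_\infty=\int\log|z-x|\,d\mu_\infty(x)+\text{const},\qquad
G_0=\int\log\Big|\frac{z-x}{z}\Big|\,d\mu_0(x)+\text{const}
\end{equation}
vanish on $\Sigma$. Extend them from the first sheet to $\Gamma$ by $G(P^*)=-G(P)$. By the reflection principle, $\Omega_L=2\partial G_0$ and $\Omega_R=-2\partial G_\infty$ are meromorphic differentials, odd under $P\to P^*$. Their residues are such that $\exp\int(j\Omega_L+k\Omega_R)$ has divisor $\D-\D_{jk}$.

The periods of $\Omega_L$ and $\Omega_R$ are imaginary, because the Green's functions are single-valued. The $\mathfrak{a}$-periods are also real, because the differentials are real along the ovals and their residues on each oval cancel. So the $\mathfrak{a}$-periods vanish. Modulo $2\pi i$, the $\mathfrak{b}$-periods are $2\pi iU$ and $2\pi iV$, where
\begin{equation}\label{UV}
U_m=-\mu_0(\Sigma_0\cup\dots\cup\Sigma_{m-1}),\qquad V_m=\mu_\infty(\Sigma_0\cup\dots\cup\Sigma_{m-1}).
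\end{equation}

\subsection{Exact solution for string motion}

Taking the branch point $e_{2g+2}$ as base point, define
\begin{equation}
u(P)=\int^Pdu,\qquad\chi_{jk}(P)=\int^P(j\Omega_L+k\Omega_R),\qquad Z_{jk}=Z+jU+kV .
\end{equation}
We reach $P_0$ and $P_1$ through the upper half plane of the first sheet, and write $u_0=u(P_0)$ and $u_1=u(P_1)$. We reach $P_0^*$ and $P_1^*$ along the image paths, so $u$ and $\chi$ change sign there. The real parts of $u_0$ and $u_1$ are half-integer vectors. Hence, for real $Z$,
\begin{equation}\label{ThetaConj}
\theta\big(Z-(u_1\pm u_0)\big)=\overline{\theta\big(Z+(u_1\pm u_0)\big)}.
\end{equation}

By Riemann's theorem, $(\psi^1)+\D$ consists of $\bar P_0$ and the zeros of $\theta(Z+u-u_0)$. It follows that
\begin{equation}\label{BA}
\psi^1_{jk}(P)=\psi^1(P)\,e^{\chi_{jk}(P)-\chi_{jk}(P_0)}\,
\frac{\theta(Z_{jk}+u-u_0)\,\theta(Z)}{\theta(Z+u-u_0)\,\theta(Z_{jk})}.
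\end{equation}
Indeed, the right side is single-valued by \eqref{UV}. It lies in $\mathcal{L}(\D_{jk})$, equals $1$ at $P_0$, and vanishes at $\bar P_0$, and these properties characterize $\psi_{jk}^1$. The same formula holds for $\psi^2_{jk}$ with the signs of $u_0$ and $\chi_{jk}(P_0)$ reversed.

Equations \eqref{Position} and \eqref{BA} fix $a_{jk}$ and $b_{jk}$ up to one constant each. We find the moduli of these constants by a Szeg\H{o} kernel argument of the kind used in \cite{Fay,Korotkin}. At any site consider
\begin{equation}
\varphi(P)=\frac{\psi_{jk}^1(P)\,\psi_{jk}^2(P^*)}{\det\hat\psi_{jk}(P)}.
\end{equation}
The reality of $\psi_{jk}$ gives $\varphi(P_0)=1$, $\varphi(P_1)=|a_{jk}|^2$, and $\varphi(P_1^*)=-|b_{jk}|^2$. The divisor of the denominator is the sum of the branch points minus $\D_{jk}+\D_{jk}^*$. Therefore
\begin{equation}\label{Projector}
\varphi(P)=K(P)\,\frac{\theta(Z_{jk}+u-u_0)\,\theta(Z_{jk}-u+u_0)}{\theta(Z_{jk})^2},\qquad
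K(P)=\frac{(z-z_0)^2}{\mathcal{E}(P_0,P)^2\,dz(P_0)\,dz(P)},
\end{equation}
where $\mathcal{E}$ is the prime form. To verify this, note that the divisor of $K$ is $2\bar P_0$ minus the branch points. Both sides are thus single-valued, have the same divisor, and equal $1$ at $P_0$.

Set $\alpha=|K(P_1)|^{1/2}$ and $\beta=|K(P_1^*)|^{1/2}$, using the paths fixed above. Combining \eqref{Position} with \eqref{ThetaConj}--\eqref{Projector}, we obtain the motion in the rest frame:
\begin{equation}\label{Solution}
\boxed{\;
\begin{aligned}
a_{jk}&=\alpha\,e^{i(\tau_*+j\nu_L+k\nu_R)}\,\frac{\theta(Z+jU+kV+u_1-u_0)}{\theta(Z+jU+kV)},\\[2pt]
b_{jk}&=\beta\,e^{i(\phi_*+j\varpi_L+k\varpi_R)}\,\frac{\theta(Z+jU+kV+u_1+u_0)}{\theta(Z+jU+kV)}.
\end{aligned}\;}
\end{equation}
The real constants $\tau_*$ and $\phi_*$ describe a time translation and a rotation. The rates are the values of $\chi(P_1)\mp\chi(P_0)$, which can be read off from \eqref{Green}. With $I_-=(-\infty,z_0)$, $I_0=(z_0,z_1)$, and $I_+=(z_1,\infty)$, they are
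\begin{equation}\label{Rates}
\begin{aligned}
\nu_L&=\pi\,[1-\mu_0(I_0)],&\qquad\varpi_L&=\pi\,[\mu_0(I_+)-\mu_0(I_-)],\\
\nu_R&=\pi\,\mu_\infty(I_0),&\varpi_R&=-\pi\,[1+\mu_\infty(I_+)-\mu_\infty(I_-)].
\end{aligned}
\end{equation}
Apart from $Z$, $\tau_*$, and $\phi_*$, every constant in \eqref{Solution} depends only on $\Delta$ and $\kappa$. Given initial data, one finds $\Delta$ by multiplying $N$ matrices, and then $Z$ from \eqref{DivisorEq} and \eqref{Zdef}.

\subsection{Collision times and closure}
\label{Closure}

We saw that $(\psi^1)+\D$ avoids the closure of $\Gamma_0$. So for all real $Z$, the function $\theta(Z+u-u_0)$ is nonzero along our path from $P_0$ to $P_1$, and it is positive at the start. Continuing its argument along the path defines a real-analytic function $\Phi(Z)=\arg\theta(Z+u_1-u_0)$ which is single-valued on $\mathbb{R}^g/\mathbb{Z}^g$. The collision times in the global cover are
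\begin{equation}\label{Times}
\tau_{jk}=\tau_*+j\nu_L+k\nu_R+\Phi(Z+jU+kV).
\end{equation}

Modulo $2\pi$, this is just \eqref{Solution}. To remove the ambiguity, recall that each edge advances $\tau$ by an amount in $(0,\pi)$, and that every real $Z$ describes a string. The continuous function $\nu_R+\Phi(Z+V)-\Phi(Z)$ therefore takes values in a single interval $(0,\pi)+2\pi m$. Its average over the torus is $\nu_R\in[0,\pi]$, so $m=0$. The same argument applies to $\nu_L$. In particular, $\nu_L$ and $\nu_R$ are the mean times between the collisions of a kink.

According to \eqref{Times}, one circuit of the string changes $\tau$ by
\begin{equation}
N_R\nu_R-N_L\nu_L=\pi\,[\mathfrak{m}(I_0)-N_L],\qquad\mathfrak{m}\equiv N_R\mu_\infty+N_L\mu_0 ,
\end{equation}
plus the change in $\Phi$. On the first sheet $-\log|w|=N_RG_\infty+N_LG_0$. So along the bands $\Delta=\cos\arg w$ with $d\arg w=\pi\,d\mathfrak{m}$. Each interval on which $\Delta$ runs between $1$ and $-1$ thus has unit mass. This shows that $N_RV-N_LU\in\mathbb{Z}^g$, so $\Phi$ does not change. It also shows that the string closes in the global cover exactly when
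\begin{itemize}
\item[(d)] $\Delta$ has precisely $N_L$ zeros between $z_0$ and $z_1$.
\end{itemize}

Conditions (a)--(d) can be solved explicitly. They hold if and only if
\begin{equation}\label{Family}
1-\Delta(z)=\pm\,C\,z^{-N_L}(z-z_0)^2(z-z_1)^2\prod_{m=1}^{N-4}(z-x_m),\qquad C>0,
\end{equation}
subject to three requirements:
\begin{itemize}
\item The $x_m$ are real and nonzero, and exactly $N_L-2$ of them lie in $I_0$.
\item Every multiple zero of $1-\Delta$ is a nondegenerate minimum.
\item $1-\Delta$ has no real critical point with value in $(0,2)$.
\end{itemize}
We showed after (c) that the last two requirements are necessary. Conversely, the equation $1-\Delta=t$ has $N$ simple real roots for small $t>0$. As $t$ grows to $2$, they can leave the real axis only through a real critical point, so (b) holds. For (d), note that each interval on which $\Delta$ runs between $1$ and $-1$ ends at one zero of $1-\Delta$, with a double zero serving two intervals. Within $I_0$, the points $z_0$ and $z_1$ serve one interval each.

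If the $x_m$ are distinct from each other and from $z_0,z_1$, the second requirement only fixes the sign in \eqref{Family}. The third is a lower bound on $C$, which by \eqref{EJ} is a lower bound on the energy.

We can now state the main result. \emph{For $|\kappa|<1$, closed segmented strings in global $AdS_3$ with kink numbers $N_L$ and $N_R$ exist exactly when $N_L,N_R\ge2$. Up to isometry they correspond one-to-one to pairs $(\Delta,Z)$, with $\Delta$ in the family \eqref{Family} and $Z$ any point of $\mathbb{R}^g/\mathbb{Z}^g$. Their motion is given by \eqref{Solution} and \eqref{Times}.} The denominators are bounded away from zero, so the collision points and the time intervals between them are quasi-periodic in every case.

\subsection{Counting frequencies}

It remains to ask whether all $N-3$ frequencies are really present. The genus is $N-3$ when the $x_m$ are distinct and $C$ is strictly above its lower bound. Such discriminants are dense in the family, since we can first increase $C$ slightly and then separate any double roots.

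Order the $x_m$, and fix how many lie in each of the four intervals cut out by $z_0$, $0$, and $z_1$. The parameters $(C,x_m)$ of genus $N-3$ then form a connected open set, because $C$ can always be increased. On this set $V$ is a real-analytic map to $\mathbb{R}^{N-3}$. We will show that its Jacobian does not vanish identically by going to high energy.

As $C\to\infty$, the $N-2$ bands have length $O(C^{-1/2})$ and shrink onto the distinct zeros $x_c$ of $1-\Delta$. Here the index $c$ also covers $z_0$ and $z_1$. The mass $n_c=\mathfrak{m}(\Sigma_c)$ is $2$ for those two bands and $1$ for the others. Define
\begin{equation}
\sigma=\mu_\infty-\mu_0,\qquad\eta_c=\frac{\sigma(\Sigma_c)}{n_c},\qquad l_c=\log|x_c|,\qquad\Lambda=\log2C .
\end{equation}
The $\eta_c$ are fixed affine functions of $V$. For $z\in\Sigma$, \eqref{Green} gives
\begin{equation}
\int\log|z-x|\,d\sigma(x)=\gamma-\log|z|,\qquad
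\int\log|z-x|\,d\mathfrak{m}(x)=N_L\log|z|-\Lambda .
\end{equation}
Here $\gamma$ is some constant, and the constant $\Lambda$ follows from $|w|^{-1}\sim2C|z|^{N_R}$ at $\infty_-$.

Integrate the first equation over $\Sigma_c$ against $\mathfrak{m}$, integrate the second against $\sigma$, and subtract. The singular terms, with both points in $\Sigma_c$, cancel exactly. We are left with
\begin{equation}\label{Balance}
\Lambda\eta_c=l_c-\gamma+N_Ll_c\eta_c+\sum_{d\ne c}n_d(\eta_d-\eta_c)\log|x_c-x_d|+O(C^{-1/2}),
\end{equation}
locally uniformly in the $x_m$. We know that $|\eta_c|\le1$ and $\sum n_c\eta_c=0$. Taking differences in \eqref{Balance} therefore gives $\eta_c=O(1/\Lambda)$, and substituting this back gives
\begin{equation}\label{Asymptotic}
\eta_m-\eta_{z_0}=\frac{l_m}{\Lambda}+O(\Lambda^{-2}),\qquad
\eta_{z_1}-\eta_{z_0}=\frac{\log z_1}{\Lambda}+O(\Lambda^{-2}).
\end{equation}
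For $\kappa=0$ we have $z_1=1$, and one more substitution gives
\begin{equation}
\eta_{z_1}-\eta_{z_0}=\frac{F}{\Lambda^2}+O(\Lambda^{-3}),\qquad
F=\sum_{m=1}^{N-4}l_m\log\Big|\frac{1-x_m}{1+x_m}\Big|=\sum_{m=1}^{N-4}\pm\,l_m\log\Big|\tanh\frac{l_m}2\Big| .
\end{equation}

Put $\Lambda=\Lambda_0/t$, and let $\Lambda_0\to\infty$ with $(t,l_m)$ in a small ball. After multiplication by powers of $\Lambda_0$, the $N-3$ differences in \eqref{Asymptotic} converge uniformly to
\begin{equation}
(tl_m,\ t\log z_1)\quad\text{for }\kappa\ne0,\qquad(tl_m,\ t^2F)\quad\text{for }\kappa=0 .
\end{equation}
The first map is a local diffeomorphism. So is the second wherever $\sum l_m\partial F/\partial l_m\ne2F$, and this holds on a dense set if $N\ge5$. By Brouwer degree, a continuous map sufficiently close to a diffeomorphism of a ball has an image with nonempty interior. By Sard's theorem, the Jacobian of $V$ cannot then vanish identically. Being analytic, it vanishes only on a nowhere dense set of measure zero.

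Two conclusions follow, unless $N=4$ and $\kappa=0$. First, \emph{for almost every $\Delta$ the numbers $1,V_1,\dots,V_{N-3}$ are rationally independent, so each orbit is dense in an $(N-3)$-dimensional torus of inequivalent shapes.} Second, \emph{for a dense set of $\Delta$ the vector $V$ is rational, so each motion is periodic up to a time translation and a rotation.} In the excluded case, $\Delta=1-C(z-1/z)^2$ is even in $z$. Then $V=1/2$ at all energies, and every motion is periodic in this sense.

\section{Examples}
\label{Examples}

\subsection{Regular polygons and the McMillan invariant}

The regular $2n$-gons of \cite{GPW} have $N_L=N_R=n$ and
\begin{equation}
a_{jk}=a_{j+k},\qquad b_{jk}=\omega^{k-j}B_{j+k},\qquad\omega=e^{i\pi/n}\equiv c_n+is_n,
\end{equation}
with $B_m$ real. It was shown there that $\q_m=\sqrt{1-\kappa^2}\,s_nB_m$ obeys the McMillan map
\begin{equation}\label{McMillan}
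\q_{m+2}+\q_m=\frac{2\mu\,\q_{m+1}}{1+\q_{m+1}^2},
\end{equation}
with parameter and invariant
\begin{equation}\label{muI}
\begin{aligned}
\mu&=(1-\kappa)c_n+\kappa\,[\Re(a_0\bar a_1\omega)-B_0B_1]+\kappa(1-\kappa)s_n^2B_0B_1,\\
I&=\q_0^2\q_1^2+\q_0^2+\q_1^2-2\mu\,\q_0\q_1 .
\end{aligned}
\end{equation}
The physical meaning of $I$ was left as a question.

With $O=\diag(\omega,\bar\omega)$, the symmetry reads $X_{j-1,k+1}=OX_{jk}O^{-1}$. Hence $M=-(R_{00}L_{-1,1}^{-1}O)^n$, and $\Delta=-T_n(\delta)$, where $T_n$ is the Chebyshev polynomial and $\delta=\frac12\tr(R_{00}L_{-1,1}^{-1}O)$. The function $\delta$ contains only the powers $z$, $1$, and $1/z$, and it equals $c_n$ at both $z_0$ and $z_1$. Computing $\delta'(z_0)$ fixes the one remaining coefficient:
\begin{equation}
\delta=c_n+\kappa\varepsilon-\varepsilon\Big(qz-\frac pz\Big),\qquad
\varepsilon=s_n\,[\Im(\bar a_0a_1)-\kappa s_nB_0B_1]>0 .
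\end{equation}
Since $T_n''(c_n)=n^2/s_n^2$, \eqref{EJ} gives $J=0$ and $\varepsilon=s_nE/(2nT)$.

Now substitute $|a_m|^2=1+B_m^2$ and the null condition $\Re(\bar a_0a_1)=1+c_nB_0B_1$ into \eqref{muI}. The result is $\mu=c_n+\kappa\varepsilon$ and $I=(1-\kappa^2)\varepsilon^2$, that is,
\begin{equation}
\mu=\cos\frac\pi n+\frac{\kappa E}{2nT}\sin\frac\pi n,\qquad
I=(1-\kappa^2)\Big(\frac{E}{2nT}\sin\frac\pi n\Big)^2 .
\end{equation}
So the constancy of both $\mu$ and $I$ expresses conservation of energy.

The set $\Sigma=\{|\delta|\le1\}$ has only two bands, so $g=1$ for every $n$. Setting $z=\sqrt{p/q}\,e^t$ gives $\delta=\mu-\sqrt I\sinh t$, from which the cross-ratio of the branch points is
\begin{equation}
\frac{(e_3-e_2)(e_4-e_1)}{(e_3-e_1)(e_4-e_2)}=\frac12+\frac{I+\mu^2-1}{2\sqrt{(I+\mu^2-1)^2+4I}}.
\end{equation}
This is the squared elliptic modulus found in \cite{GPW}. The hexagon worked out there has $\mu=1/2$ and $I=21/16$, and we recover its value $(95+3\sqrt{57})/190$. A hexagon with $N_L=N_R=3$ and no symmetry generically has genus three.

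\subsection{A polygon in $AdS_4$}

For $\kappa=0$ the evolution law makes sense in any dimension \cite{Gubser}. It can be written as
\begin{equation}\label{AnyD}
X_{11}+X_{00}=\frac{X_{10}+X_{01}}{1-\Delta_L\cdot\Delta_R/2}.
\end{equation}
Take the regular polygon with $n=8$, so that $\mu=\cos(\pi/8)$, and let $Q^2=2\mu-1$. Then \eqref{McMillan} has the period-six solution $\q_m=0,Q,Q,0,-Q,-Q,\dots$. The shift $(j,k)\to(j+3,k+3)$ acts on this string as a time translation.

Place the string in $AdS_4$, and perturb the extra coordinate by $f_{j+k}\cos[\pi(k-j)/4]$. The denominator in \eqref{AnyD} is $1+\q_{m+1}^2$ and changes only at second order, so
\begin{equation}
f_{m+2}+f_m=\frac{\sqrt2\,f_{m+1}}{1+\q_{m+1}^2}.
\end{equation}
This is a discrete counterpart of the Lam\'e equations for pulsating strings \cite{Beccaria}. The coefficient cycles through $\sqrt2,x,x$, where $x=1/(\sqrt2\mu)$ lies between $1/\sqrt2$ and $1$. The three-step transfer matrix has unit determinant and trace
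\begin{equation}
\sqrt2x^2-2x-\sqrt2=-2+(x-1)\big[\sqrt2(x+1)-2\big]<-2 .
\end{equation}
It therefore has an eigenvalue of modulus less than one.

On the slice $j+k\in\{1,2\}$, any three consecutive vertices are linearly independent. So the nearby closed null $16$-gons in $AdS_4$ form a smooth manifold. On it, consider the map which evolves by $(3,3)$ and then undoes the time translation. Our polygon is a fixed point with a contracting direction. By the stable manifold theorem, there is a different initial slice whose iterates converge to it.

If the corresponding $X_{jk}$ were quasi-periodic, the iterates would be quasi-periodic too, since a time translation acts on the embedding space as a rotation. But a convergent quasi-periodic sequence is constant. Hence \emph{there are closed segmented strings in $AdS_4$ which are not quasi-periodic.}

\section{Discussion}
\label{Discussion}

The absence of exceptional motions in $AdS_3$ comes from \eqref{Positivity}, in which edges of both chiralities contribute with the same sign. This needs $p,q>0$, and the restriction cannot be dropped. At $\kappa=1$, the edge $\ell_{jk}=\ell_j$ is independent of $k$. For $N_L=2$ we then have $X_{2m,0}=X_{00}[(1+\ell_0)(1+\ell_1)]^m$, which is unbounded if $\tr\ell_0\ell_1<-4$. These are segmented versions of the long strings of \cite{MO}.

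The solution also bears on the arithmetic questions raised in \cite{GPW}. If $\kappa$ and the initial data lie in a real number field, so do the coefficients of $\Delta$. By \eqref{Djk}, the motion is periodic up to an isometry exactly when $\infty_+-\infty_-$ is a torsion point of the Jacobian of $\Gamma$. It would be interesting to know which periods occur over $\mathbb{Q}$ for a given number of kinks.

Two further problems remain. The identity \eqref{Positivity} has a continuum version, which suggests that smooth closed strings in $AdS_3$ are almost periodic. A proof would need estimates uniform in $N$, which we have not obtained. In higher dimensions, our example shows that a general solution must include motions that approach a torus without lying on it.

\end{document}
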